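\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zs}[1]{\hat{\mathcal{Z}}^{(#1)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Egu}{\overline{\mathsf{E}}}
\newcommand{\Epu}{\overline{\mathbb{E}}}
\newcommand{\Eseq}{\overline{\mathbb{E}}^{*}}
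\newcommand{\mdcl}{\mathrm{mdcl}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\emp}{\varnothing}

\title{Local-to-Global Minimax Duality for\\ Unbounded Variables and Non-Scalable Gambles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frongillo proved a minimax theorem for game-theoretic probability covering bounded variables, finitely many rounds, and finitely generated cones of gambles. We remove all three restrictions. Our first theorem applies whenever each single round satisfies minimax duality with discrete distributions. It gives duality in infinite time for every real measurable variable whose conditional prices exceed $-\infty$. The variable may be unbounded on both sides and have no expectation, and the gambles need not be scalable, be arbitrage-free, or include zero. Our second theorem allows arbitrary distributions, under a measurability condition, for variables bounded above. For bounded variables and normalized rounds, it shows that duality in infinite time is equivalent to duality in each round. Counterexamples show that the proviso on conditional prices is needed, and that the natural common generalization of the two theorems is false.
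\end{abstract}

\section{Introduction}

A bettor who must cover a payoff $X$ on every sequence of outcomes appears to face a harder task than one who is told the law of the outcomes and need only cover $X$ on average. Game-theoretic probability \cite{SV} is built on the first task. Frongillo \cite{F} observed that its agreement with measure-theoretic probability comes down to the two tasks having the same cost:
\begin{equation}\label{eq:minimax}
\underbrace{\sup_P\,\inf_Z\ \E_P[X-Z]}_{\Epu X}
\;=\;
\underbrace{\inf_Z\,\sup_y\ \bigl(X(y)-Z(y)\bigr)}_{\Egu X}.
\end{equation}
Here $Z$ ranges over the total gains available to Gambler, and $P$ over all laws that her opponent, World, might use.

His main result \cite[Theorem 4.15]{F} concerns finitely many rounds with a Polish outcome space. The gambles in each round must form a cone with full support, generated by finitely many jointly Borel functions that are bounded below. For bounded Borel $X$, he shows that $\Egu X$ equals $\Eseq X$, the supremum of $\E_PX$ over the \emph{sequentially consistent} laws, those under which no round offers an expected profit. He asks for versions with infinite time and with unbounded variables, and suggests that scalability of the gambles might be relaxed \cite[\S6.2]{F}. We treat these three questions together.

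\subsection{Motivating examples}

Two small examples show what form the answer has to take. In both, the outcomes are $\pm1$.

First let Gambler choose any gamble $y\mapsto\beta y$ in each round. Let $\tau$ be the time of the first outcome $1$, and let $X=(-1)^{\tau-1}2^\tau/\tau$, with $X=0$ if $\tau=\infty$. This is the Pasadena game \cite{NH}. The only consistent law is the fair coin, under which $X$ has no expectation. Nevertheless $X$ has a finite price. Gambler can do no better than to stake, in each round, just enough to pay $X$ should a $1$ come next. If she starts from $\alpha$, her capital after $n$ outcomes $-1$ is
\[
2^n\Bigl(\alpha-\sum_{k\le n}\frac{(-1)^{k-1}}{k}\Bigr),
\]
so $\Egu X=\log 2$. The price behaves like a Perron integral, in that it can converge non-absolutely.

Next take one round, with the logarithmic gambles $y\mapsto\log(1+ay)$ for $|a|<1$. The fair coin is again the only consistent law. But now $\Egu X=\log\frac12(e^{X(1)}+e^{X(-1)})$, which exceeds the mean of any non-constant $X$.

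So the identity $\Egu X=\Eseq X$ survives neither general unbounded variables nor non-scalable gambles. We will see that \eqref{eq:minimax} survives both. It lets World be inconsistent at a cost, and it lets $X$ and $Z$ cancel before the expectation is taken.

\subsection{Contributions}

Call $X$ \emph{nondegenerate} if its price, conditional on any finite history, exceeds $-\infty$.
\begin{enumerate}
\item If every round satisfies minimax duality with discrete distributions, then \eqref{eq:minimax} holds in infinite time for every nondegenerate real measurable $X$ (Theorem~\ref{thm:discrete}). There is no other assumption. The theorem covers Frongillo's rounds. It also covers online learning with concave scores on compact action sets, where nondegeneracy is not needed.
\item For rounds that may require continuous distributions, duality in each round implies \eqref{eq:minimax} for nondegenerate Borel $X$ bounded above, under a measurability condition (Theorem~\ref{thm:general}). The price is then given by a penalty formula. For bounded $X$ and normalized rounds the implication is an equivalence.
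\item Nondegeneracy cannot be dropped, even for Frongillo's rounds (Example~\ref{ex:degenerate}). The upper bound on $X$ in the second theorem cannot be dropped either (Theorem~\ref{thm:counter}).
\item For finitely generated rounds with full support, we determine exactly which nondegenerate Borel variables satisfy $\Egu X=\Eseq X$ (Corollary~\ref{cor:consistent}). This contains \cite[Theorem 4.15]{F}. Corollary~\ref{cor:limits} gives a dual formula without full support.
\end{enumerate}
For instance, in the protocol of the bounded law of large numbers, with outcomes in $[-1,1]$ and gambles $y\mapsto\beta y$, identity \eqref{eq:minimax} holds for \emph{every} real Borel variable.

\subsection{Relationship to the literature}

\paragraph{Game-theoretic probability and statistics}
Shafer and Vovk prove infinite-time duality for bounded variables, either with a single forecasting system or with finitely many outcomes \cite[Theorems 9.3, 9.7]{SV}. For finitely many outcomes, T'Joens and De Bock \cite{TD} treat measurable variables bounded below and monotone limits of finitary variables. These results concern sublinear prices and capital bounded below, and the composite ones use Choquet's capacitability theorem. Clerico \cite{C} shows that e-processes for finite-dimensional conditional constraints are dominated pathwise by betting strategies.

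\paragraph{Infinite games and gambling theory}
The proof of Theorem~\ref{thm:discrete} turns a pure winning strategy in a game of perfect information into a randomized strategy. This idea is Martin's \cite{M98}; see \cite{BG} for a recent use in Blackwell games with unbounded payoffs. In our setting both the payoff and Gambler's debts are unbounded, and we replace martingale convergence by a comparison along a single path. The closest precursor of Theorem~\ref{thm:general} is the capacitability theorem of Maitra, Purves and Sudderth \cite{MPS92} for gambling houses, which correspond to scalable gambles. We borrow the use of inductive definability from that literature, in particular from \cite{MS93}.

\paragraph{Finance and online learning}
Finite-horizon superhedging duality without a reference measure is proved in \cite{BN,BFM}. Penalty formulas under convex constraints go back to \cite{FK}, with a nondominated finite-horizon version in \cite{BZ}. Finite-horizon minimax duality for regret appears in \cite{AABR}.

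\section{Gamble spaces and prices}

We use the definitions of \cite{F}, with real-valued gambles and variables. As there, $\E f=+\infty$ whenever $\E f^+=\infty$. We say that $\E f$ is \emph{defined} if $f^+$ or $f^-$ is integrable.

\subsection{Basic definitions}

Let $\Y$ be a nonempty measurable space, and give $\Y^\infty$ the product $\sigma$-algebra, with coordinates $Y_t$. The set of \emph{situations} is $\Sc=\bigcup_{t\ge0}\Y^t$, and $\emp$ is the empty one. We write $sy$ for concatenation and $h(s\,\cdot)$ for the map $y\mapsto h(sy)$.

A \emph{sequential gamble space} assigns to each $s\in\Sc$ a nonempty set $\Zs{s}\subseteq\R^\Y$ of gambles, called \emph{round $s$}. A strategy $\psi$ is any choice of $\psi(s)\in\Zs{s}$ for all $s$. Its gains are
\[
Z^\psi_t(y)=\sum_{i=1}^t\psi(y_{1..i-1})(y_i),\qquad Z^\psi=\liminf_{t\to\infty}Z_t^\psi .
\]
A finite horizon $T$ is the special case where $\Zs{s}=\{0\}$ for $|s|\ge T$ and the variables depend only on $y_{1..T}$.

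Let $\mdcl$ be the set of measurable $Z:\Y^\infty\to\R$ with $Z\le Z^\psi$ for some $\psi$. For $X:\Y^\infty\to\R$, assumed measurable in the second formula, put
\[
\Egu X=\inf\{\alpha\in\R: \alpha+Z^\psi\ge X\text{ for some }\psi\},\qquad
\Epu X=\sup_{P\in\Delta(\Y^\infty)}\ \inf_{Z\in\mdcl}\E_P[X-Z].
\]
When $\alpha+Z^\psi\ge X$ we say that $\psi$ \emph{covers} $X$ from $\alpha$. For measurable $X$ this gives $X-\alpha\in\mdcl$, so $\Epu X\le\Egu X$.

The prices $\Egu[X\mid s]$ and $\Epu[X\mid s]$ are those of the subgame starting at $s$. The one-round prices of $f:\Y\to[-\infty,\infty)$ are
\[
\Egu_sf=\inf_{Z\in\Zs{s}}\sup(f-Z),\qquad
\Epu_sf=\sup_{p\in\Delta(\Y)}\ \inf_{Z\in\Zs{s}}\E_p[f-Z],
\]
the latter when $f$ and the gambles are measurable.

A round is \emph{arbitrage-free} if $\inf Z\le0$ for all its gambles, and \emph{normalized} if it also contains $0$. It is \emph{finitely generated} if it consists of the nonnegative combinations of finitely many gambles. Now let $\Y$ be Polish and the gambles Borel. A law $p$ is \emph{consistent} with a round if $\E_pZ\le0$ for all its gambles. The round has \emph{full support} if every outcome is an atom of some consistent $p$. A law $P$ is \emph{sequentially consistent} if almost surely each conditional law $P(Y_{t+1}\in\cdot\mid Y_{1..t})$ is consistent with round $Y_{1..t}$. The supremum of $\E_PX$ over these laws is $\Eseq X$.

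\begin{remark}
We impose no credit limit on Gambler. A doubling strategy has $Z^\psi=-\infty$ on some path, so it has no real minorant and contributes nothing to $\mdcl$. The same holds for the strategy in \cite[Examples 3.11, 4.22]{F}. The failure of duality described there therefore does not arise under the formal definitions \cite[Definitions 3.1, 3.13]{F}, which are the ones we follow.
\end{remark}

\subsection{Conditional prices and supermartingales}

\begin{definition}[Nondegenerate variable]
A variable $X$ is \emph{nondegenerate} if $\Egu[X\mid s]>-\infty$ for every $s\in\Sc$.
\end{definition}

If the rounds are arbitrage-free, World can keep Gambler's total gain below any positive number, so $\Egu[X\mid s]\ge\inf X$. Variables bounded below are then nondegenerate. If each round has an outcome at which no gamble is positive, all variables are nondegenerate, since World can play such outcomes forever.

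A function $M:\Sc\to\R$ is a \emph{supermartingale} if $\Egu_sM(s\,\cdot)\le M(s)$ for all $s$. Capital processes are examples. We use two standard facts (compare \cite[\S2.8]{F}):
\begin{align}
&\Egu X\le M(\emp)&&\text{if $M$ is a supermartingale and $\liminf_tM(Y_{1..t})\ge X$},\label{eq:super}\\
&\Egu[X\mid s]=\Egu_s\,\Egu[X\mid s\,\cdot\,]&&\text{if the conditional prices of $X$ are real.}\label{eq:tower}
\end{align}
For \eqref{eq:super}, choose gambles dominating the increments of $M$ up to errors with arbitrarily small sum. For \eqref{eq:tower}, split a strategy into its first gamble and one continuation for each outcome.

\section{Certificates for World}

To bound $\Epu X$ from below we must control $\E_P[X-Z]$ for strategies that are neither measurable nor bounded below. Fatou's lemma is not available, so we look for one good path instead.

Let $\M$ be Polish. A universally measurable kernel $\kappa:\bigcup_{t\ge0}\M^t\to\Delta(\M)$ generates a law $Q$ on $\M^\infty$ \cite[Proposition 7.45]{BS}. A property holds \emph{at almost every $r$} if it holds at all prefixes $r$ of $Q$-almost every path.

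\begin{lemma}[Path selection]\label{lem:path}
For each finite sequence $r$ let $d_r:\M\to[-\infty,\infty)$ be universally measurable, with no regularity assumed in $r$. Suppose that $\E_{\kappa(r)}d_r\ge0$ at almost every $r$. If $F:\M^\infty\to\R$ is Borel and $\E_QF<c<\infty$, then some path $m$ satisfies
\[
F(m)\le c+\liminf_{t\to\infty}\sum_{i=1}^td_{m_{1..i-1}}(m_i).
\]
\end{lemma}
\begin{proof}
We may replace $\kappa$ by a Borel kernel agreeing with it at almost every $r$. Fix a Borel null set containing every path along which the hypothesis on $d_r$ fails. Let $F_0=\infty$ on this set and $F_0=\max(F,-n)$ elsewhere, with $n$ so large that $\E_QF_0<c$. For $\eta>0$ and $j\ge0$, choose an open set $O_j\supseteq\{F_0+n>j\eta\}$ whose measure exceeds that of this event by at most $2^{-j}$. Then
\[
F_1=-n+\eta\sum_{j\ge0}\ones_{O_j}
\]
is lower semicontinuous, $F_1\ge F_0$, and $\E_QF_1\le\E_QF_0+3\eta$. Take $\eta$ small enough that $\E_QF_1<c$.

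Let $N(r)\in[-n,\infty]$ be the mean of $F_1$ when $r$ is continued according to $\kappa$. Then $N(r)=\E_{\kappa(r)}N(r\,\cdot)$ for every $r$. Lower semicontinuity gives $\liminf_tN(m_{1..t})\ge F_1(m)$ for every path $m$.

Suppose $N(r)<\infty$. Some extension of $r$ then avoids the null set, so $\E_{\kappa(r)}d_r\ge0$. Since $N(r\,\cdot)-N(r)$ is integrable with mean zero, it cannot exceed $d_r$ everywhere. Hence some $x\in\M$ has $N(rx)-N(r)\le d_r(x)$, and in particular $N(rx)<\infty$. Starting from $N(\emp)<c$ and repeating this choice gives the path.
\end{proof}

Given $\epsilon>0$, we write $\epsilon_t=2^{-t-1}\epsilon$, so that $\sum_{t\ge0}\epsilon_t=\epsilon$. In the next definition $\M$ lets World keep private information, and $v$ is the price he claims that $X$ currently has.

\begin{definition}[Certificate]
An \emph{$\epsilon$-certificate} for $X$ consists of $\M$ and $\kappa$ as above, a measurable map $\phi:\M\to\Y$ such that $Z\circ\phi$ is Borel for every gamble $Z$, and a universally measurable $v:\bigcup_t\M^t\to\R$. With $\phi$ applied to sequences coordinatewise, we require:
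\begin{enumerate}
\item[(C1)] $\liminf_tv(m_{1..t})\le X(\phi(m))$ for every $m\in\M^\infty$;
\item[(C2)] at almost every $r$, we have $\E_{\kappa(r)}[v(r\,\cdot)-Z\circ\phi]\ge v(r)-\epsilon_{|r|}$ for all $Z\in\Zs{\phi(r)}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
Given an $\epsilon$-certificate for a measurable $X$, the law $P=Q\circ\phi^{-1}$ satisfies $\E_P[X-Z]\ge v(\emp)-\epsilon$ for all $Z\in\mdcl$.
\end{lemma}
\begin{proof}
Let $Z\le Z^\psi$ and $\E_P[X-Z]<c<\infty$. Apply Lemma~\ref{lem:path} with $F=(X-Z)\circ\phi$ and
\[
d_r=v(r\,\cdot)-v(r)-\psi(\phi(r))\circ\phi+\epsilon_{|r|}.
\]
We obtain a path $m$ such that, with $y=\phi(m)$,
\[
X(y)-Z(y)\le c+\epsilon-v(\emp)+\liminf_t\bigl(v(m_{1..t})-Z^\psi_t(y)\bigr).
\]
By (C1) and $\liminf_tZ^\psi_t(y)\ge Z(y)$, the last term is at most the real number $X(y)-Z(y)$. Thus $c\ge v(\emp)-\epsilon$.
\end{proof}

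The same lemma shows that unlimited credit does not let Gambler undercut an expectation that exists.

\begin{lemma}\label{lem:weak}
Let $\Y$ be Polish, let the gambles and $X$ be Borel, and let $P$ be generated by a Borel kernel $\kappa$. Let $\gamma:\Sc\to[0,\infty]$ be Borel, and suppose that at almost every $s$ we have $\E_{\kappa(s)}[-Z]\ge-\gamma(s)$ for all $Z\in\Zs{s}$. If $X^-$ and $\sum_{t\ge0}\gamma(Y_{1..t})$ are integrable, then
\[
\E_PX-\E_P\sum_{t\ge0}\gamma(Y_{1..t})\le\Egu X.
\]
\end{lemma}
\begin{proof}
Let $\psi$ cover $X$ from $\alpha$. Let $a(s)$ be the mean of $\sum_{t\ge|s|}\gamma(Y_{1..t})$ when $s$ is continued according to $\kappa$. It is finite at almost every $s$. Put $d_s=a(s)-a(s\,\cdot)-\psi(s)$ if $a(s)<\infty$, and $d_s=-\infty$ otherwise. Then $\E_{\kappa(s)}d_s\ge0$ at almost every $s$, and the partial sums of $d$ are at most $a(\emp)-Z^\psi_t$. For real $c>-\E_PX$, Lemma~\ref{lem:path} gives a path $y$ with
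\[
-X(y)\le c+a(\emp)+\liminf_t\bigl(-Z_t^\psi(y)\bigr)\le c+a(\emp)+\alpha-X(y).
\]
Hence $\E_PX-a(\emp)\le\alpha$.
\end{proof}

\section{Minimax theorems}

\subsection{Discrete rounds and arbitrary variables}

A \emph{discrete law} is a probability mass function on a countable set. Every function can be integrated against it, with our convention on infinite expectations.

\begin{definition}[Discrete duality]
Round $s$ is \emph{discretely dual} if, for every $f:\Y\to\R$ and every real $c<\Egu_sf$, some discrete law $p$ satisfies $\E_p[f-Z]\ge c$ for all $Z\in\Zs{s}$. It is \emph{strongly discretely dual} if the same holds for all $f:\Y\to[-\infty,\infty)$, with $p$ supported on $\{f>-\infty\}$.
\end{definition}

For a countable $\Y$ with all subsets measurable, discrete duality is just the one-round identity $\Epu_s=\Egu_s$ on $\R^\Y$. Here are two classes of examples with arbitrary $\Y$.

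\begin{proposition}\label{prop:examples}
The following hold, in both cases with finitely supported $p$.
\begin{enumerate}
\item A finitely generated round with no nonzero nonnegative gamble is discretely dual. Moreover $\Egu_s(f+n\ones_{\{y\}})\to\infty$ as $n\to\infty$, for all real $f$ and all $y$. This includes finitely generated rounds with full support.
\item Let $A$ be a nonempty compact convex subset of a topological vector space, and let $g:A\times\Y\to\R$ be concave and upper semicontinuous in its first argument. Then the round $\{g(a,\cdot):a\in A\}$ is strongly discretely dual.
\end{enumerate}
\end{proposition}
\begin{proof}
In case 1 the round is a closed cone in a finite-dimensional normed space of functions. Its unit sphere is compact and is covered by the open sets $\{Z:Z(y)<0\}$. So there are a finite $I_0\subseteq\Y$ and $\delta>0$ with
\begin{equation}\label{eq:coercive}
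\min_{y\in I_0}Z(y)\le-\delta\|Z\|\qquad\text{for all }Z\in\Zs{s}.
\end{equation}
Therefore the gambles dominating a given real function on $I_0$ form a compact set. Their values at any $y$ are bounded, which gives the limit claim. Under full support a nonnegative gamble vanishes at every atom of every consistent law, so it is zero.

Now let $c<\Egu_sf$. The constraints $Z(y)\ge f(y)-c$, for $y$ with $f(y)>-\infty$, cannot all be met by one gamble. They are closed conditions on $Z$ in case 1 and on $a$ in case 2. By compactness, the constraints from some finite set $I$ are already incompatible. Thus the convex set
\[
\{x\in\R^I: x\ge(f-Z)|_I\text{ for some }Z\in\Zs{s}\}
\]
misses $(-\infty,c)^I$. A separating functional has nonnegative coefficients, and normalizing it gives $p$.
\end{proof}

We can now prove the first main theorem. World will simulate a fictitious Gambler, who is chosen at random so as to earn about as much on average as any real one, and will answer her with a strategy that defeats her on every path.

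\begin{theorem}\label{thm:discrete}
Let $X:\Y^\infty\to\R$ be measurable. Suppose that either
\begin{enumerate}
\item[(a)] every round is discretely dual and $X$ is nondegenerate, or
\item[(b)] every round is strongly discretely dual.
\end{enumerate}
Then $\Epu X=\Egu X$ in $[-\infty,\infty]$.
\end{theorem}
\begin{proof}
Fix a real $\alpha<\Egu X$ and $\epsilon>0$. By Lemma~\ref{lem:cert} it suffices to find an $\epsilon$-certificate with $v(\emp)=\alpha$.

\emph{Step 1: pure strategies.}
Let $\Gamma(s,a)$ be the game of perfect information that starts in situation $s$ with capital $a\in\R$. Gambler and World alternately choose a gamble and an outcome. Gambler wins if the limit inferior of her capital is at least $X$. Give all sets of moves the discrete topology. Cylinders are then clopen in the space of plays, so the winning set is Borel. By Martin's theorem, Borel games with arbitrary sets of moves are determined (\cite{M75}, \cite[Theorem 20.5]{K}). A winning strategy for Gambler would cover $X$ from $a$ at $s$. So whenever $a<\Egu[X\mid s]$, we may fix a winning strategy $\tau_{s,a}$ for World.

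A \emph{state} $m$ is such a pair $(s,a)$, together with finitely many completed rounds of $\Gamma(s,a)$ in which World follows $\tau_{s,a}$. It has a current situation $s(m)$ and a current capital $k(m)$. A state $m'$ with $s(m')=s(m)y$ is a \emph{successor} of $m$ via $y$ in either of two cases:
\begin{itemize}
\item $m'$ extends $m$ by one round; or
\item $m'$ is a \emph{restart}, meaning that it has no completed rounds and $k(m')\le-|s(m')|$.
\end{itemize}
We write $\phi(m')=y$ for the last outcome of $s(m')$. Along any infinite chain of successors $m_t$, with outcome sequence $y$,
\begin{equation}\label{eq:chain}
\liminf_tk(m_t)\le X(y).
\end{equation}
Indeed, with infinitely many restarts the left side is $-\infty$. With finitely many, the tail of the chain is a play in which World follows one winning strategy.

\emph{Step 2: randomizing one round.}
Let $m$ be a state and $s=s(m)$. We claim that some discrete law $q_m$ on the successors of $m$ satisfies
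\begin{equation}\label{eq:onestep}
\E_{q_m}[k-Z\circ\phi]\ge k(m)-\epsilon_{|s|}\qquad\text{for all }Z\in\Zs{s}.
\end{equation}
Let $f(y)$ be the supremum of $k(m')$ over the successors via $y$, or $-\infty$ if there is none. In case (a), restarts exist via every $y$, so $f>-\infty$.

Suppose $f(y_0)=\infty$ for some $y_0$. For each $n\ge1$, give mass $2^{-n}$ to a successor via $y_0$ with capital at least $2^n$. The left side of \eqref{eq:onestep} is then $+\infty$.

Otherwise $f<\infty$. World's strategy answers each gamble $Z$ with some outcome $y$, and then $f(y)\ge k(m)+Z(y)$. Hence $\Egu_sf\ge k(m)$. Under either (a) or (b), there is a discrete $p$ on $\{f>-\infty\}$ with $\E_p[f-Z]\ge k(m)-\epsilon_{|s|}/2$ for all $Z$. Give mass $p(y)$ to a successor via $y$ with capital at least $f(y)-\epsilon_{|s|}/2$. This proves the claim.

\emph{Step 3: the certificate.}
Let $m_0$ be the initial state of $\Gamma(\emp,\alpha)$. Let $\M$ be the set of states reachable from $m_0$ in one or more steps through the supports of the laws $q_m$. It is countable, and we give it the discrete topology. If $r=(m_1,\dots,m_t)$, $t\ge0$, and $m_0,\dots,m_t$ is a chain of successors, put $\kappa(r)=q_{m_t}$ and $v(r)=k(m_t)$. For any other $r$, put $v(r)=-|r|$ and choose $\kappa(r)$ arbitrarily. Then \eqref{eq:chain} gives (C1), and \eqref{eq:onestep} gives (C2).
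\end{proof}

\subsection{General rounds and variables bounded above}

When World needs continuous distributions, his choices must depend measurably on the past, and determinacy does not provide this. We use a different argument.

For a Polish $\Y$ and Borel gambles, define the \emph{penalty}
\[
G_s(p)=\sup\{\E_pZ: Z\in\Zs{s},\ \E_pZ^-<\infty\}.
\]
A function $h$ on a Polish space is \emph{upper semi-analytic} (u.s.a.) if the sets $\{h>c\}$ are analytic.

\begin{condition}\label{cond}
The space $\Y$ is Polish, every round consists of Borel gambles and contains $0$, and $(s,p)\mapsto-G_s(p)$ is u.s.a.\ on $\Sc\times\Delta(\Y)$.
\end{condition}

This holds under \cite[Condition 4.13]{F}, where $G$ is $0$ on a Borel set and $\infty$ elsewhere. For a non-scalable example, take all Borel $Z$ with $\E_{p_s}e^Z\le1$, where $s\mapsto p_s$ is a Borel kernel. Then $G_s(p)$ is the relative entropy of $p$ with respect to $p_s$.

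Under Condition~\ref{cond} we have $G\ge0$. For universally measurable $f$ bounded above,
\begin{equation}\label{eq:local}
\inf_{Z\in\Zs{s}}\E_p[f-Z]=\E_pf-G_s(p),\qquad\text{and so}\qquad
\Epu_sf=\sup_p\bigl(\E_pf-G_s(p)\bigr).
\end{equation}
This is immediate when $f$ is $p$-integrable, and otherwise $Z=0$ shows that both sides of the first identity are $-\infty$. We extend the second formula to all $f$ bounded above by using outer integrals.

We need three results from descriptive set theory. Below, $E$ and $E'$ are Polish spaces and $A_{e'}$ denotes a section of $A\subseteq E'\times E$.
\begin{enumerate}
\item[(D1)] U.s.a.\ functions are universally measurable. Nonpositive u.s.a.\ functions are closed under Borel substitution, countable sums, infima and suprema, and suprema over a Polish coordinate. If $h(e,y)$ is such a function, so is $(e,p)\mapsto\E_ph(e,\cdot)$. A finite supremum of a u.s.a.\ function over a Polish coordinate is attained within any $\delta>0$ by a universally measurable selector. See \cite[Lemma 7.30, Propositions 7.47, 7.48, 7.50]{BS}.
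\item[(D2)] Let $\Pi$ be a family of subsets of $E$ such that $\{e':A_{e'}\in\Pi\}$ is coanalytic for every $E'$ and every analytic $A\subseteq E'\times E$. Then each analytic member of $\Pi$ is contained in a Borel member. This is the first reflection theorem \cite[Theorem 35.10]{K}, with complements taken.
\item[(D3)] Let $\Phi$ be a monotone map on the subsets of $E$ such that $\{(e',e):e\in\Phi(A_{e'})\}$ is analytic for every $E'$ and every analytic $A\subseteq E'\times E$. Put $A^\xi=\Phi(\bigcap_{\zeta<\xi}A^\zeta)$ for ordinals $\xi$. Then $\bigcap_{\xi<\omega_1}A^\xi$ is analytic and is a fixed point of $\Phi$. This is the inductive definability theorem (\cite[7C.8]{Mo}, \cite{CM}) in the form used in \cite{MS93}, again with complements taken.
\end{enumerate}

We handle two settings at once. Both assume Condition~\ref{cond}.
\begin{enumerate}
\item[(I)] The rounds are arbitrage-free, $\F$ is the class of all bounded functions on $\Y$, and an \emph{admissible} variable is a bounded one.
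\item[(II)] $\F$ is the class of all real functions on $\Y$ bounded above, and an \emph{admissible} variable is one that is nondegenerate and bounded above.
\end{enumerate}
In both settings an admissible $X$ has real conditional prices, and $\Egu[X\mid s\,\cdot\,]\in\F$. Both classes are stable under bounded perturbations. The one-round hypothesis is
\begin{equation}\label{eq:L}
\Epu_sf=\Egu_sf\qquad\text{for all $s\in\Sc$ and all Borel $f\in\F$.}\tag{L}
\end{equation}

\begin{lemma}\label{lem:local}
Assume \eqref{eq:L}, in either setting. For every $s$ the following hold.
\begin{enumerate}
\item $\Egu_s$ is convex on $\F$.
\item If $f_n\uparrow f$ in $\F$ and $f-f_1$ is bounded, then $\Egu_sf_n\uparrow\Egu_sf$.
\item $\Egu_sf\le\Epu_sf$ for every u.s.a.\ $f\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f\in\F$ and $\Egu_sf<a$, then $f\le a+Z$ for some gamble $Z$. The function $\tilde f=\min(a+Z,\sup f)$ is a Borel majorant of $f$ in $\F$ with $\Egu_s\tilde f\le a$. Part 1 follows from this, \eqref{eq:L}, and the convexity of \eqref{eq:local}.

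For part 2, let $f-f_1\le C$ and $\sup_n\Egu_sf_n<a$. Put $h_n=\inf_{j\ge n}\tilde f_j$ and $h_n'=\min(h_n,h_1+C)$. These functions are Borel, $f_n\le h_n'\le\tilde f_n$, and $h_n'$ increases to some $h'\in\F$ with $f\le h'\le h_1'+C$. For each $p$, either $h_1'$ is integrable or $\E_ph'=-\infty$. In both cases $\E_ph_n'\uparrow\E_ph'$. Hence $\Egu_sf\le\Epu_sh'=\sup_n\Epu_sh_n'\le a$.

For part 3, translate so that $f\le0$, and let $c>\Epu_sf$ be real. For $A\subseteq\Y\times\Q$ put $f_A(y)=\min(0,\sup\{q:(y,q)\in A\})$. By (D1), the family $\Pi=\{A:\Epu_sf_A\le c\}$ meets the hypothesis of (D2). It contains the analytic set $\{(y,q):q\le f(y)\}$, and hence a Borel superset $B$. Then $f\le f_B\le0$ with $f_B$ Borel, so $\Egu_sf\le\Egu_sf_B=\Epu_sf_B\le c$.
\end{proof}

The next lemma lifts part 2 to the whole game. Gambler cannot reinvest her winnings multiplicatively, because gambles are not scalable. She sets aside fixed amounts instead, and stops once she can afford $X$ outright.

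\begin{lemma}\label{lem:cont}
Assume \eqref{eq:L}, in either setting. Let $X$ be admissible, and let $X_n\uparrow X$ with $X-X_1\le C<\infty$. Then $\Egu[X_n\mid s]\uparrow\Egu[X\mid s]$ for every $s$. The variables need not be measurable.
\end{lemma}
\begin{proof}
By passing to a subgame we may take $s=\emp$. Put $U=\Egu[X\mid\cdot\,]$, $V_n=\Egu[X_n\mid\cdot\,]$ and $V=\sup_nV_n$. Then $U-C\le V_n\le V\le U$. By \eqref{eq:tower} and Lemma~\ref{lem:local}(2), $V$ is a supermartingale. Fix $\delta,\lambda\in(0,1)$.

For each $n$ run the following account. Begin with a strategy covering $X_n$ from $V_n(\emp)+\delta$. Whenever its capital exceeds $V_n+2\delta$, \emph{reset}: discard it, and begin a strategy covering $X_n$ from $V_n+\delta$ in the current situation. Let $L_n$ be the capital after any reset, and $R_n$ the number of resets so far. Then
\[
V_n\le L_n\le V_n+2\delta,\qquad R_n(s)\le|s|.
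\]
Each reset frees more than $\delta$, so $M_n=L_n+\delta R_n$ is a supermartingale. On a path with finitely many resets, the last strategy covers $X_n$, and so $\liminf V_n\ge X_n-2\delta$ on that path.

Now let
\[
M=(1-\lambda)V+\lambda\sum_{n\ge1}2^{-n}M_n .
\]
For fixed $s$, the functions $V(s\,\cdot)$ and $M_n(s\,\cdot)$ lie within a common uniform distance of $U(s\,\cdot)$. So $M(s\,\cdot)$ is a uniform limit of finite convex combinations of them. Since $\Egu_s$ is convex on $\F$ and is $1$-Lipschitz for the uniform distance, $M$ is a supermartingale. It satisfies
\[
M(\emp)\le V(\emp)+\delta,\qquad M\ge V-\lambda C+\lambda\delta\sum_n2^{-n}R_n .
\]
On a path where every $R_n$ stays bounded, $\liminf M\ge X-2\delta-\lambda C$. On any other path, $M-U\to\infty$.

Follow $M$ until the first time that $M>U$, and from then on follow a strategy covering $X$ from the current capital. The result is a supermartingale whose limit inferior is at least $X-2\delta-\lambda C$ on every path. By \eqref{eq:super}, $U(\emp)\le V(\emp)+3\delta+\lambda C$. Let $\delta,\lambda\to0$.
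\end{proof}

We now build World's strategy. He carries out the usual proof of Choquet's theorem during play, making one of its choices in each round.

\begin{proposition}\label{prop:world}
Assume \eqref{eq:L}, in either setting. Let $X$ be admissible and Borel, and let $\epsilon>0$. There are universally measurable maps $\kappa:\Sc\to\Delta(\Y)$ and $v:\Sc\to\R$, with $v$ bounded above and $v(\emp)\ge\Egu X-\epsilon$, such that
\begin{align}
\limsup_tv(y_{1..t})&\le X(y)&&\text{for all }y\in\Y^\infty,\label{eq:w1}\\
\E_{\kappa(s)}v(s\,\cdot)-G_s(\kappa(s))&\ge v(s)-\epsilon_{|s|}&&\text{for all }s\in\Sc.\label{eq:w2}
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: approximating $X$.}
Translate so that $X\le0$. For $k\ge1$, the Borel set $B_k=\{X>-k\epsilon\}$ is the projection of a closed set $F_k\subseteq\Y^\infty\times\N^\infty$. Given $\sigma=(n_1,\dots,n_t)\in\N^t$, let $B_k^\sigma$ be the set of $y$ such that $(y,z)\in F_k$ for some $z$ with
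\[
z_j\le n_{k+j-1}\qquad\text{for }1\le j\le t-k+1 .
\]
Thus $B_k^\sigma=B_k$ when $k>t$. Define the u.s.a.\ variable
\[
X^\sigma(y)=-\epsilon\cdot\#\{k:y\notin B_k^\sigma\}.
\]
Then $X\le X^{\emp}\le X+\epsilon$ and $X^\emp-t\epsilon\le X^\sigma\le X^\emp$. Also $X^{\sigma n}\uparrow X^\sigma$ as $n\to\infty$.

On $E=\bigsqcup_{t\ge0}\Y^t\times\N^t$, let $b(s,\sigma)$ be the supremum of $X^\sigma$ over the paths through $s$. This function is u.s.a. We claim that for all $y\in\Y^\infty$ and $n\in\N^\infty$,
\begin{equation}\label{eq:cap}
\limsup_tb(y_{1..t},n_{1..t})\le X^\emp(y).
\end{equation}
Fix $k$, and suppose that for infinitely many $t$ some path $y^t$ through $y_{1..t}$ lies in $B_k^{n_{1..t}}$, with witness $z^t$. Each coordinate of $z^t$ is eventually bounded, so a subsequence converges to some $z$. As $y^t\to y$ and $F_k$ is closed, $y\in B_k$. Applying the contrapositive to the finitely many $k$ with $y\notin B_k$ gives \eqref{eq:cap}.

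\emph{Step 2: a measurable substitute for the conditional prices.}
Let $u(s,\sigma)=\Egu[X^\sigma\mid s]$ on $E$. Since $0$ is a gamble, $u\le b$. By \eqref{eq:tower} and Lemma~\ref{lem:cont},
\begin{equation}\label{eq:u}
u(s,\sigma)=\Egu_s\Bigl[\sup_nu(s\,\cdot,\sigma n)\Bigr].
\end{equation}
We do not know that $u$ is measurable. For $w:E\to[-\infty,0]$ define
\[
(\Lambda w)(s,\sigma)=\min\Bigl\{b(s,\sigma),\ \Epu_s\Bigl[\sup_nw(s\,\cdot,\sigma n)\Bigr]\Bigr\}.
\]
The operator $\Lambda$ is monotone. By \eqref{eq:local}, Condition~\ref{cond} and (D1), it preserves upper semi-analyticity, jointly in any further Polish parameter. If $w$ is u.s.a.\ and $w\ge u$, then $\sup_nw(s\,\cdot,\sigma n)\in\F$. So \eqref{eq:u} and Lemma~\ref{lem:local}(3) give $\Lambda w\ge u$.

Put $w_\xi=\Lambda(\inf_{\zeta<\xi}w_\zeta)$, where the empty infimum is $0$. By induction, $w_\xi$ is u.s.a.\ and $w_\xi\ge u$ for all countable $\xi$. For $A\subseteq E\times\Q$ let
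\[
w_A(e)=\min(0,\sup\{q:(e,q)\in A\}),\qquad \Phi(A)=\{(e,q):q\le(\Lambda w_A)(e)\}.
\]
Then (D3) applies to $\Phi$, whose iterates are the sets $\{(e,q):q\le w_\xi(e)\}$. It shows that $w_*=\inf_{\xi<\omega_1}w_\xi$ is u.s.a.\ and $\Lambda w_*=w_*$. Moreover $u\le w_*\le b$, so $w_*$ is real.

\emph{Step 3: selection.}
Let $|s|=|\sigma|=t$. By (D1) and $w_*=\Lambda w_*$, there is a universally measurable choice of $p=p(s,\sigma)$ with
\[
\E_p\Bigl[\sup_nw_*(s\,\cdot,\sigma n)\Bigr]-G_s(p)\ge w_*(s,\sigma)-\epsilon_t/2 .
\]
Let $n(sy,\sigma)$ be the least $n$ for which $w_*(sy,\sigma n)$ is within $\epsilon_t/2$ of its supremum over $n$. Define $\sigma(\emp)=\emp$, and obtain $\sigma(sy)$ by appending $n(sy,\sigma(s))$ to $\sigma(s)$. Finally put
\[
\kappa(s)=p(s,\sigma(s)),\qquad v(s)=w_*(s,\sigma(s))-\epsilon .
\]
These maps are universally measurable, as compositions of such maps, and \eqref{eq:w2} holds by construction. The bound $w_*\le b$ and \eqref{eq:cap} give \eqref{eq:w1}. Lastly, $w_*(\emp,\emp)\ge\Egu X^\emp\ge\Egu X$.
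\end{proof}

\begin{theorem}\label{thm:general}
Assume Condition~\ref{cond}.
\begin{enumerate}
\item Suppose the rounds are arbitrage-free. Then $\Epu[X\mid s]=\Egu[X\mid s]$ for all $s$ and all bounded Borel $X:\Y^\infty\to\R$ if and only if $\Epu_sf=\Egu_sf$ for all $s$ and all bounded Borel $f:\Y\to\R$.
\item Suppose $\Epu_sf=\Egu_sf$ for all $s$ and all real Borel $f$ bounded above. Then $\Epu X=\Egu X$ for every nondegenerate real Borel $X$ bounded above.
\end{enumerate}
Under the one-round hypothesis of either part, the variables in that part satisfy
\begin{equation}\label{eq:penalty}
\Egu X=\sup_{P\in\Delta(\Y^\infty)}\E_P\Bigl[X-\sum_{t\ge0}G_{Y_{1..t}}\bigl(P(Y_{t+1}\in\cdot\mid Y_{1..t})\bigr)\Bigr].
\end{equation}
\end{theorem}
\begin{proof}
Assume the one-round hypothesis. By \eqref{eq:local}, Proposition~\ref{prop:world} gives an $\epsilon$-certificate with $\M=\Y$ and $\phi$ the identity. Lemma~\ref{lem:cert} yields $\Epu X\ge\Egu X-2\epsilon$. The same argument applies in every subgame.

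For the converse in part 1, take $X=f(Y_{|s|+1})$. Then $\Egu[X\mid s]=\Egu_sf$ by \eqref{eq:tower}. Since Gambler may stop betting after round $s$, we also have $\Epu[X\mid s]\le\Epu_sf\le\Egu_sf$. Global duality forces equality.

It remains to prove \eqref{eq:penalty}. Let $P$ be generated by the kernel of Proposition~\ref{prop:world}, and let $A_t$ be the sum of the first $t$ penalties. Integrating \eqref{eq:w2} gives $\E_P[v(Y_{1..t})-A_t]\ge v(\emp)-\epsilon$. The integrands have a common upper bound, so the reverse Fatou lemma and \eqref{eq:w1} give $\E_P[X-A_\infty]\ge\Egu X-2\epsilon$. In the other direction, take any $P$ for which the expectation in \eqref{eq:penalty} exceeds $-\infty$. Then $X^-$ and the total penalty are integrable. Lemma~\ref{lem:weak} applies, with $\gamma$ a Borel function equal to the penalty at almost every $s$.
\end{proof}

The upper bound on $X$ can be replaced by a bound in terms of the gains of a Borel strategy.

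\begin{corollary}\label{cor:shift}
Let $\psi_0$ be a strategy such that $(s,y)\mapsto\psi_0(s)(y)$ is Borel and $Z^{\psi_0}$ is finite on every path. Suppose the shifted rounds $\Zs{s}-\psi_0(s)$ satisfy the hypotheses of Theorem~\ref{thm:general}(2). Then $\Epu X=\Egu X$ for every nondegenerate real Borel $X$ such that $X-Z^{\psi_0}$ is bounded above.
\end{corollary}
\begin{proof}
Let $X'=X-Z^{\psi_0}$. If $\psi'$ covers $X'$ from $a$ at $s$ in the shifted space, then $\psi'+\psi_0$ covers $X$ from $a+Z^{\psi_0}_{|s|}(s)$ at $s$. So $X'$ is nondegenerate in the shifted space, with price at least $\Egu X$. Take $\kappa$ and $v'$ from Proposition~\ref{prop:world} for $X'$, and put $v(s)=v'(s)+Z^{\psi_0}_{|s|}(s)$. Then (C2) holds in the original space, and $\liminf v\le\limsup v'+Z^{\psi_0}\le X$. Apply Lemma~\ref{lem:cert}.
\end{proof}

\subsection{Limits of the local-to-global principle}

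We first show that nondegeneracy is needed in Theorems~\ref{thm:discrete}(a) and~\ref{thm:general}(2).

\begin{example}\label{ex:degenerate}
Let $\Y=[-1,1]$. The first round offers $y\mapsto\beta y$, and all later rounds offer $y\mapsto\beta(2\cdot\ones\{y>0\}-1)$, for $\beta\in\R$. Every round has bounded Borel generators and full support. Let $\tau=\inf\{t\ge1:y_{t+1}>0\}$. Put $X=-2^\tau$ if $y_1\le0$ and $\tau<\infty$, and $X=0$ otherwise.

We have $\Egu X=0$, because $X\le0$ and World can choose a tiny $y_1>0$ and then prevent all further gains. After $y_1\le0$, the variable $X$ is at most $-2^\tau\ones\{\tau\le n\}$, a payoff on $n$ fair coin tosses with price $-n$. So $\Egu[X\mid y_1]=-\infty$ there.

Let $h(y_1)=\ones\{y_1\le0\}+y_1^+$, which is strictly positive. For every $\beta>0$ we have $X+\beta h(Y_1)\in\mdcl$. Indeed, Gambler takes the gamble $\beta y_1$, stops if $y_1>0$, and otherwise covers $X+\beta$ from whatever capital she has. Since $\E_Ph(Y_1)>0$ for every $P$, letting $\beta\to\infty$ gives $\Epu X=-\infty$.
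\end{example}

The two theorems suggest a common generalization: under Condition~\ref{cond}, one-round duality for all real Borel functions should give global duality for all nondegenerate real Borel variables. This is false.

\begin{theorem}\label{thm:counter}
There is a sequential gamble space satisfying Condition~\ref{cond}, with $\Y$ compact and each round an arbitrage-free convex cone, with the following properties.
\begin{enumerate}
\item $\Epu_sf=\Egu_sf$ for all $s$ and all real Borel $f$.
\item Some real Borel $X$, all of whose conditional prices are finite, has $\Epu X\le0$ and $\Egu X=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use non-absolute convergence to make the price after the first round equal to the indicator of a coanalytic set.

\emph{Step 1: the gamble space.}
Let $\C=\{0,1\}^\infty$, with fair-coin measure $\nu$, and let $\Y=\C\times\C$. The first round consists of all real Borel $Z$ with $\E_\nu Z(x,\cdot)\le0$ for every $x\in\C$. Both one-round prices of a real Borel $f$ equal $c=\sup_x\E_\nu f(x,\cdot)$. Indeed, $f-a$ is a gamble for every real $a\ge c$, and World may play $\delta_x\otimes\nu$. The penalty is $0$ on the closed set of laws of the form $\rho\otimes\nu$, by Fubini's theorem. It is $\infty$ elsewhere, as the gambles $h(x,u)-\E_\nu h(x,\cdot)$ with bounded Borel $h$ show.

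Fix a continuous surjection $\ell:\Y\to\{0,1,2,3\}$. For $t\ge1$ put $\mu_t(1)=\mu_t(2)=4^{-t}$ and $\mu_t(0)=1-2\cdot4^{-t}$. In situations of length $t$, the gambles are the functions $h\circ\ell$ with
\[
\sum_{j=0}^2\mu_t(j)h(j)\le0,\qquad h(3)\le0 .
\]
This cone is polyhedral, hence finitely generated, and it has no nonzero nonnegative element. Its penalty is Borel, and Proposition~\ref{prop:examples} gives one-round duality. This proves Condition~\ref{cond} and part 1. From now on write $z=y_1$ and $w_t=\ell(y_{t+1})$.

\emph{Step 2: a coanalytic set.}
There is a coanalytic $A\subseteq\Y$ that meets each line $\{x\}\times\C$ at most once, while every Borel $B\supseteq A$ contains a whole such line. This is a standard diagonal argument. Let $\mathcal U\subseteq\C\times\Y$ be a universal coanalytic set. By Kond\^o's theorem \cite[Theorem 36.14]{K}, the coanalytic set $\{(x,u):(x,u)\in\mathcal U_x\}$ has a coanalytic subset $A$ with exactly one point on each line that it meets. Given a Borel $B\supseteq A$, choose $x$ with $B^c=\mathcal U_x$. If the line over $x$ met $B^c$, it would contain a point of $A\cap B^c$, which is impossible.

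The sequences in $\C$ with infinitely many ones form a copy of $\N^\infty$. As $A^c$ is analytic, there is therefore a closed $F\subseteq\Y\times\C$ such that
\[
z\notin A\iff\text{the section $F_z$ contains a sequence with infinitely many ones.}
\]

\emph{Step 3: the variable.}
Fix $z$. Call a finite word $w$ of labels \emph{live} if it is empty or is a prefix of an element of $F_z$. By compactness this is a closed condition on $z$. For words over $\{0,1,2\}$ let $\pi(w)=\prod_i\mu_i(w_i)$. Put $R(\emp)=1$, and for live $w$ put
\[
R(w0)=\frac1{\pi(w0)},\quad R(w1)=\frac1{\pi(w1)},\quad R(w2)=-\frac1{\pi(w2)},\quad R(w3)=0 .
\]
If $w$ is not live, put $R(wj)=R(w)$ for all $j$. Thus $R=1/\pi$ on live words. Each increment of $R$ has mean zero under the relevant $\mu_t$ and is nonpositive at label $3$. So $R$ is a capital process.

Along a path with a prefix that is not live, $R$ is eventually constant. Any other path lies in $F_z$. On such a path $R$ has a finite limit if there are finitely many ones, because $\prod_t\mu_t(0)>0$, and otherwise $R\to\infty$. Define $X=\lim R$ when this limit is finite, and $X=0$ otherwise. Then $X$ is real and Borel, and $R$ covers it. So $\Egu X\le1$, and no conditional price is $+\infty$. After the first round World can play label $3$ forever, so no later conditional price is $-\infty$.

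\emph{Step 4: prices after the first round.}
Let $z\in A$. Then $R\to X$ on every path. Against any gamble, World can choose a label in $\{0,1,2\}$ at which it pays no more than the increment of $R$. Gambler's further gain is then at most $X-1$. Hence $\Egu[X\mid z]=1$.

Let $z\notin A$, and choose $w^*\in F_z$ with infinitely many ones. Put $D=1/\pi$ on the prefixes of $w^*$, and $D=0$ on all other words. The increments of $D$ have mean zero. At a prefix $w$ of $w^*$, the process $R-D$ vanishes both at $w$ and at $w3$. So $R-D$ is a capital process starting from $0$. Along $w^*$ it is identically $0=X$, and along any other path it eventually equals $R$. Hence $X$ can be covered from $0$ at $z$.

\emph{Step 5: the gap.}
Suppose $\psi$ covers $X$ from $\alpha$. The Borel set $\{\alpha+\psi(\emp)\ge1\}$ contains $A$, so it contains a line. Integrating over that line gives $\alpha\ge1$. Thus $\Egu X=1$.

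Now let $P$ be any law. Coanalytic sets are universally measurable, so there are Borel sets $A_0$ and $N$ with $A_0\subseteq A\subseteq A_0\cup N$ and $P(Y_1\in N)=0$. Since $\nu$ has no atoms, $\ones_{A_0}$ is a first-round gamble. Let Gambler take it, and then use the increments of $R$ if $z\in A$ and those of $R-D$ if $z\notin A$. Her gain is at least $Z=X-\ones_N(Y_1)$. So $Z\in\mdcl$ and $\E_P[X-Z]=0$. Therefore $\Epu X\le0$.
\end{proof}

In this example the increments of $R$, preceded by the zero gamble, form a Borel strategy $\psi_0$ with $X\le1+Z^{\psi_0}$. It meets every hypothesis of Corollary~\ref{cor:shift}, except that $Z^{\psi_0}=+\infty$ on some paths. So the finiteness assumption there is needed too. Related measurability failures for unbounded utilities were found in \cite{MPS90}.

\section{Consequences for finitely generated gambles and online learning}

\subsection{Sequentially consistent laws}

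We return to the form of duality in \cite{F}. The next result needs neither lower bounds on the generators nor measurable dependence on the situation.

\begin{corollary}\label{cor:consistent}
Let $\Y$ be Polish, and let every round be finitely generated by Borel gambles and have full support. Let $X$ be real, Borel and nondegenerate. Then $\Epu X=\Egu X\le\Eseq X$. Equality holds if and only if $\Egu X=\infty$ or $\E_PX$ is defined for every sequentially consistent $P$.
\end{corollary}
\begin{proof}
The first identity is Theorem~\ref{thm:discrete}(a). For the inequality we adjust Step 2 of its proof. If $f(y_0)=\infty$, replace $f$ by the real function $\min(f,0)+n\ones_{\{y_0\}}\le f$. By Proposition~\ref{prop:examples}, its one-round price is at least $k(m)$ for large $n$. So the second case of Step 2 can always be used, with a finitely supported $p$. Since $\inf_Z\E_p[f-Z]>-\infty$ and the gambles form a cone, $p$ is consistent.

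Only one successor is now used for each outcome, so the outcomes determine the state. The laws $p$ are therefore the conditional laws of the resulting $P$, which is sequentially consistent. Lemma~\ref{lem:cert} with $Z=0$ gives $\E_PX\ge\alpha-\epsilon$. Hence $\Egu X\le\Eseq X$.

If $P$ is sequentially consistent and $\E_PX$ is defined, then either $\E_PX=-\infty$ or Lemma~\ref{lem:weak} applies with $\gamma=0$. In both cases $\E_PX\le\Egu X$. If instead some $\E_PX$ is undefined, then $\Eseq X=\infty$ by convention.
\end{proof}

In particular, the three prices agree in infinite time for every real Borel $X$ bounded below. So a Borel event that holds almost surely under all sequentially consistent laws also holds game-theoretically almost surely. At a finite horizon every real $X$ is nondegenerate, since by \eqref{eq:coercive} World can prevent all gains while staying in a finite tree.

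Without full support, duality can fail in a single round \cite[Example 4.17]{F}. It is restored if Gambler announces her stake limits before World chooses a law.

\begin{corollary}\label{cor:limits}
Let every round be finitely generated, with a fixed list of generators. For $b:\Sc\to\N$, let $\Epu_b$ be the price $\Epu$ when the coefficients in round $s$ are restricted to $[0,b(s)]$. Then $\Egu X=\inf_b\Epu_bX$ for every real measurable $X$.
\end{corollary}
\begin{proof}
Every strategy respects some $b$, so $\Egu X$ is the infimum of the game-theoretic prices in the restricted spaces. Proposition~\ref{prop:examples}(2) and Theorem~\ref{thm:discrete}(b) apply to each of them.
\end{proof}

\subsection{Asymptotic regret}

Let $A$ and a score $g$ be as in Proposition~\ref{prop:examples}(2). Let $B:\Sc\to\R$ be any benchmark with $B(\emp)=0$, for example the score of the best fixed action minus a target regret rate. An algorithm choosing actions $a_i$ has asymptotic regret
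\[
\mathrm{Reg}(\mathrm{Alg},y)=\limsup_{t\to\infty}\Bigl(B(y_{1..t})-\sum_{i\le t}g(a_i,y_i)\Bigr).
\]
Let $\mathcal W$ be the set of real measurable functions that dominate $\mathrm{Reg}(\mathrm{Alg},\cdot)$ for some algorithm.

\begin{corollary}
$\displaystyle\inf_{\mathrm{Alg}}\sup_y\mathrm{Reg}(\mathrm{Alg},y)=\sup_P\inf_{W\in\mathcal W}\E_PW$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:discrete}(b) to $X=0$ and the rounds $\{g(a,\cdot)-B(s\,\cdot)+B(s):a\in A\}$. The gain of an algorithm is $-\mathrm{Reg}$, so $\mdcl=-\mathcal W$.
\end{proof}

These rounds are typically neither scalable nor normalized, which is one reason to avoid such assumptions in Theorem~\ref{thm:discrete}.

\section{Discussion and Future Work}

For nondegenerate variables, minimax duality passes from single rounds to infinite time when World's distributions are discrete, or when the variable is bounded above and Condition~\ref{cond} holds. Theorem~\ref{thm:counter} shows that it can fail when both restrictions are removed. We leave three questions.
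\begin{enumerate}
\item In Theorem~\ref{thm:counter} the gap comes from cancellation between large positive and negative payoffs. For general cones of gambles, does duality hold whenever $X$ is nondegenerate and has a defined expectation under every sequentially consistent law in every subgame?
\item How far can the measurability of the penalty in Condition~\ref{cond} be weakened?
\item As in \cite{F}, Gambler's strategies here are arbitrary functions, and the proofs are nonconstructive. When can an unbounded Borel variable be covered nearly optimally by a Borel strategy?
\end{enumerate}

\end{document}
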